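\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\N}{{\bf N}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cB}{{\cal B}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Step}[1]{\smallskip\noindent{\it Step #1}.}

\begin{document}

\title{Mass quantization and blowup masses beyond bubble towers for a degenerate elliptic $\sinh$-Poisson equation with variable intensities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Neri's mean field equation, in which the vortex intensities are distributed according to an arbitrary Borel probability measure on $[-1,1]$. Ricciardi and Takahashi showed that the two masses at a blowup point lie on a parabola. We prove that they lie in a locally finite subset of it, which depends only on the extreme intensities $a>0>-b$. Hence the solutions are compact away from a locally finite set of parameters. We also settle the conjecture of Pistoia and Ricciardi that towers of bubbles account for all blowup masses: it is true if and only if $b/a\in\{1/2,1,2\}$. For every other ratio we construct solutions with new masses, in which a ring of bubbles collapses onto a non-radial bubble of the opposite sign. The measure need not have atoms at the extreme intensities, and the results are new for measures with two atoms as well.
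\end{abstract}

\section{Introduction}\label{sec:intro}

In the statistical theory of point vortices that goes back to Onsager \cite{onsager}, large coherent structures of a planar flow are described by mean field equations. Treating the vortex intensities as independent random variables with law $\cP$, Neri \cite{neri} obtained the problem
\begin{equation}\label{neri}
-\Delta v=\lambda\,\frac{\int_I\alpha e^{\alpha v}\,\cP(d\alpha)}{\iint_{I\times\Omega}e^{\alpha v}\,\cP(d\alpha)dx}\quad\mbox{in }\Omega,\qquad v=0\quad\mbox{on }\partial\Omega .
\end{equation}
Here $\Omega\subset\R^2$ is a smooth bounded domain, $\lambda>0$, and $\cP$ is a Borel probability measure on $I=[-1,1]$. We assume that both orientations occur, that is,
\[
a:=\max{\rm supp}\,\cP>0,\qquad b:=-\min{\rm supp}\,\cP>0,
\]
and we put $\gamma=b/a$. The degenerate case $\cP(\{a\})=\cP(\{-b\})=0$ is allowed. If $\cP$ consists of two atoms at $1$ and $-\gamma$, then \eqref{neri} is the asymmetric $\sinh$-Poisson equation
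\begin{equation}\label{asym}
-\Delta v=c_1e^v-c_2e^{-\gamma v},\qquad c_1,c_2>0 .
\end{equation}

Let us recall what is known about blowup. We write
\[
F(t)=\int_Ie^{\alpha t}\,\cP(d\alpha),\qquad f_\pm(t)=\int_{\{\pm\alpha>0\}}|\alpha|e^{\alpha t}\,\cP(d\alpha),\qquad f=F'=f_+-f_- .
\]
A solution sequence $(\lambda_k,v_k)$ satisfies $-\Delta v_k=\kappa_kf(v_k)$ with $\kappa_k=\lambda_k/\int_\Omega F(v_k)$. Its blowup set $\cS$ consists of the limits of sequences $x_k\in\Omega$ with $|v_k(x_k)|\to\infty$. The following is contained in Theorem~1, Proposition~1 and Section~4 of \cite{rt}.

\begin{thmA}[Ricciardi and Takahashi]
Let $(\lambda_k,v_k)$ solve \eqref{neri}, with $\lambda_k\to\lambda_0<\infty$ and $\|v_k\|_\infty\to\infty$. Along a subsequence, $\cS$ is a finite nonempty subset of $\Omega$, $v_k$ is locally bounded in $\overline\Omega\setminus\cS$, $\kappa_k\to0$, and
\[
\kappa_kf_\pm(v_k)\overset{*}{\rightharpoonup}\sum_{x_0\in\cS}m_\pm(x_0)\delta_{x_0}.
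\]
At every $x_0\in\cS$ the masses satisfy $(m_+,m_-)\ne(0,0)$ and
\begin{equation}\label{mr}
(m_+-m_-)^2=8\pi\Big(\frac{m_+}a+\frac{m_-}b\Big).
\end{equation}
\end{thmA}

When only one orientation occurs, the corresponding relation fixes the mass. In our case it leaves a continuum of possibilities. We parametrize them by the \emph{charge} $s=(m_+-m_-)/8\pi$. Then \eqref{mr} reads $m_\pm=8\pi M_\pm(s)$, where
\[
M_+(s)=\frac{as(bs+1)}{a+b},\qquad M_-(s)=\frac{bs(as-1)}{a+b},
\]
and the masses are nonnegative and not both zero exactly when
\[
s\in J:=(-\infty,-1/b]\cup[1/a,\infty).
\]

The possible charges have been classified for \eqref{asym} with two ratios. The case $\gamma=1$ is due to Jost, Wang, Ye and Zhou \cite{jwyz} and to Jevnikar, Wei and Yang \cite{jwy}. The Tzitz\'eica case, $\gamma=2$ or $1/2$, is due to Jevnikar and Yang \cite{jy}. For other ratios, Ricciardi and Zecca \cite{rz} obtained minimal masses, and Jevnikar \cite{jev} found the possible masses under smallness restrictions. A quantization property for \eqref{asym} is mentioned in \cite{pr} as having been announced by Takahashi; we know of no published version.

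In the opposite direction, Grossi and Pistoia \cite{gp} for $\gamma=1$, and Pistoia and Ricciardi \cite{pr} for $\gamma\in(0,1]$, constructed towers of concentric bubbles of alternating signs. The charges of such towers form the set
\[
\cT=\Big(\Big(\frac1a+\frac1b\Big)\Z+\Big\{0,\frac1a\Big\}\Big)\setminus\{0\}.
\]
It was conjectured in \cite[Section 1]{pr} that towers give all the blowup masses of \eqref{asym}. The list in \cite{pr} is written for towers whose innermost bubble is positive. We include both signs in $\cT$, since otherwise a single negative bubble could already violate the conjecture.

Our aim is to prove quantization for every $\cP$ and to decide this conjecture for every $\gamma$. We say that real numbers $s_1,\dots,s_j$ \emph{generate} $s$ if one of the following holds:
\begin{itemize}
\item[(R$_0$)] $j\ge2$, \ $s=\sum_is_i$ \ and \ $s^2=\sum_is_i^2$;
\item[(R$_+$)] $j\ge0$, \ $s_1,\dots,s_j<0<s$ \ and \ $M_-(s)=\sum_iM_-(s_i)$;
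\item[(R$_-$)] $j\ge0$, \ $s<0<s_1,\dots,s_j$ \ and \ $M_+(s)=\sum_iM_+(s_i)$.
\end{itemize}
Let $\Sigma=\Sigma(a,b)$ be the smallest set that contains every number generated by finitely many of its elements, repetitions allowed. The choice $j=0$ gives $1/a,-1/b\in\Sigma$, and the rules (R$_\pm$) with $j\le1$ produce exactly $\cT$. Put
\[
\Lambda=\big\{8\pi(s_1^2+\dots+s_j^2)\ \big|\ j\ge1,\ s_i\in\Sigma\big\}.
\]

\begin{thm}\label{thm:quant}
The sets $\Sigma$ and $\Lambda$ meet every bounded interval in a finite set. Moreover, the following properties hold.
\begin{enumerate}
\item[{\bf (i)}] {\rm [Mass quantization]} In Theorem A, the charge $s(x_0)$ belongs to $\Sigma$ for every $x_0\in\cS$, and $\lambda_0=8\pi\sum_{x_0\in\cS}s(x_0)^2\in\Lambda$.
\item[{\bf (ii)}] {\rm [Compactness]} If $\lambda$ ranges in a compact subset of $(0,\infty)\setminus\Lambda$, the solutions of \eqref{neri} form a compact subset of $C^2(\overline\Omega)$.
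\end{enumerate}
\end{thm}

The second result shows that the rules (R$_\pm$) with $j\ge2$ describe actual solutions. We identify $\R^2$ with ${\bf C}$.

\begin{thm}\label{thm:ring}
Let $n\ge2$ be an integer, put $\Theta=\sqrt{1+4n\gamma(1+\gamma)}$, and assume that
\begin{equation}\label{cond}
\Big(\cos\frac{\pi(\Theta+1)}n-\cos2\pi\gamma\Big)\Big(\cos\frac{\pi(\Theta-1)}n-\cos2\pi\gamma\Big)<0 .
\end{equation}
Let $\Omega\ni0$ be invariant under $x\mapsto\bar x$ and $x\mapsto e^{2\pi\imath/n}x$. Then \eqref{neri} has a solution sequence with $\lambda_k$ bounded, $\cS=\{0\}$, and
\begin{equation}\label{ringmass}
m_+(0)=\frac{8\pi n}a,\qquad m_-(0)=\frac{8\pi n}a+\frac{4\pi(\Theta+1)}b .
\end{equation}
\end{thm}

These solutions consist of $n$ positive bubbles at the vertices of a shrinking regular polygon, together with one negative bubble of the size of the polygon. They lead to a complete answer to the conjecture.

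\begin{thm}\label{thm:conj}
For every $\cP$ we have the following alternatives.
\begin{enumerate}
\item[{\bf (I)}] If $\gamma\in\{1/2,1,2\}$, then for every $\Omega$ the charges in Theorem A belong to $\cT$.
\item[{\bf (II)}] If $\gamma\notin\{1/2,1,2\}$, then \eqref{neri} on the unit disc has a solution sequence with $\lambda_k$ bounded, $\cS=\{0\}$ and $s(0)\notin\cT$.
\end{enumerate}
\end{thm}

For example, if $a=1$ and $b=1/3$, then $n=5$ gives
\[
(m_+,m_-)=\big(40\pi,\ 52\pi+4\pi\sqrt{89}\big),
\]
whereas all tower masses are rational multiples of $\pi$. For measures with two atoms, (I) is the result of \cite{jwyz,jwy,jy}; its extension to general $\cP$ is new. We do not claim that every element of $\Sigma$ is attained.

Several of our tools come from earlier work. Lin, Wei and Zhang \cite{lwz} generated a discrete set of masses by moving along a Pohozaev curve, for the Toda system; see also \cite{hwz}. The symmetrization in Lemma \ref{lem:atom} follows Ohtsuka and Suzuki \cite{os}. Choosing the scale by the amount of mass left outside is customary for harmonic maps \cite{parker}. The use of Lemma \ref{lem:integer} for the special ratios follows \cite{jy}. Clusters of bubbles at one point were constructed by Esposito and Wei \cite{ew} for $\gamma=1$ under Neumann conditions; their masses are tower masses. What is different in Theorem \ref{thm:ring} is the negative bubble. It comes from a spherical metric with three conical points \cite{uy}, its mass varies continuously with the cone angles, and the Pohozaev identity selects the value $\Theta$.

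Section \ref{sec:pre} collects facts on $F$, on $\Sigma$ and on this bubble. Theorems \ref{thm:quant}, \ref{thm:ring} and \ref{thm:conj} are proved in Sections \ref{sec:quant}, \ref{sec:ring} and \ref{sec:conj}. Section \ref{sec:mfd} treats closed surfaces.

\paragraph{Notation}
We pass to subsequences without relabelling and identify densities with measures. The letter $C$ denotes constants that may change from line to line. We put $\Gamma(x)=\frac1{2\pi}\log\frac1{|x|}$, and $G=\Gamma(x-y)+H(x,y)$ is the Green function of $\Omega$. Replacing $v$ by $-v$ and reflecting $\cP$ changes $(a,b,s)$ into $(b,a,-s)$ and respects the definitions of $\Sigma$ and $\cT$. The words ``by symmetry'' refer to this change.

\section{Preliminaries}\label{sec:pre}

The first lemma contains all that we use about $\cP$.

\begin{lem}\label{lem:F}
\begin{enumerate}
\item[{\rm (i)}] $f_++f_-\le F$ and $F(t+t')\le e^{|t'|}F(t)$.
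\item[{\rm (ii)}] As $t\to+\infty$ we have $f_+/F\to a$, $f_-/F\to0$, $t^{-1}\log F(t)\to a$, and $F(t+t')/F(t)\to e^{at'}$ locally uniformly in $t'$. As $t\to-\infty$ we have $f_-/F\to b$, $f_+/F\to0$, $|t|^{-1}\log F(t)\to b$, and $F(t+t')/F(t)\to e^{-bt'}$ locally uniformly in $t'$.
\item[{\rm (iii)}] Given $a'\in(0,a)$, $b'\in(0,b)$ and $L\ge0$, there is $C$ such that
\[
F(t')\le Ce^{-a'(t-t')}F(t)\ \ (-L\le t'\le t),\qquad F(t')\le Ce^{-b'(t'-t)}F(t)\ \ (t\le t'\le L).
\]
\item[{\rm (iv)}] For every $\eta>0$ there is $C_\eta$ with $|F-f_+/a-f_-/b|\le\eta F+C_\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from $|\alpha|\le1$. Every neighborhood of $a$ has positive measure, so the probability measures $e^{\alpha t}\cP(d\alpha)/F(t)$ converge weakly to $\delta_a$ as $t\to+\infty$. Likewise they converge to $\delta_{-b}$ as $t\to-\infty$. This gives the limits of $f_\pm/F$, and hence (iv). The remaining claims follow by integrating $(\log F)'=f/F$.
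\end{proof}

\begin{lem}\label{lem:Sigma}
If $s_1,\dots,s_j\in J$ generate $s$, then $s\in J$, $j\le s^2$, and $s_i^2\le s^2-1$ for all $i$. The sets $\Sigma$ and $\Lambda$ are locally finite.
\end{lem}

\begin{proof}
Note that $|s_i|\ge1$, because $a,b\le1$. Under (R$_0$) we have $s\neq0$ and $M_\pm(s)=\sum M_\pm(s_i)\ge0$, and the first claims are clear. Under (R$_+$) we have $s>0$ and $M_-(s)\ge0$, so $s\ge1/a$, and
\[
s^2-\sum s_i^2=\frac1a\Big(s-\sum s_i\Big)\ge\frac1{a^2}\ge1 .
\]
The rule (R$_-$) is symmetric. Thus $\Sigma\subset J$, and an element of $\Sigma$ with $s^2<l+1$ is generated by at most $l$ elements whose squares are less than $l$. A given family generates at most three numbers. By induction on $l$, the set $\Sigma$ is locally finite, and then so is $\Lambda$.
\end{proof}

Next we quote a result of Lin, Wei, Yang and Zhang \cite{lwyz}, which is also stated as Theorem A in \cite{jy}.

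\begin{lem}\label{lem:integer}
If $-\Delta U=e^U-4\pi\sum_{i=1}^jn_i\delta_{p_i}$ in $\R^2$, with $n_i\in\N$ and $e^U\in L^1(\R^2)$, then $\int e^U\in8\pi\N$.
\end{lem}

In the rest of this section, $n$ and $\Theta$ are as in Theorem \ref{thm:ring}, and $\zeta=e^{2\pi\imath/n}$. A function is called \emph{symmetric} if it is invariant under $z\mapsto\zeta z$ and $z\mapsto\bar z$.

\begin{lem}\label{lem:U}
Under \eqref{cond}, neither $2\gamma$ nor $\Theta/n$ is an integer, and there is a symmetric solution of
\begin{equation}\label{U}
-\Delta U=e^U-8\pi\gamma\sum_{j=1}^n\delta_{\zeta^j}\quad\mbox{in }\R^2,\qquad U=-2(\Theta+1)\log|z|+O(1)\quad\mbox{at }\infty,
\end{equation}
such that $U-4\gamma\log|z^n-1|$ is locally bounded.
\end{lem}

\begin{proof}
Umehara and Yamada \cite[Section 2]{uy} proved the following. Let $\theta_1,\theta_2,\theta_3>0$, and suppose that $c_i=\cos\pi\theta_i$ satisfy
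\begin{equation}\label{UY}
c_1^2+c_2^2+c_3^2+2c_1c_2c_3-1<0 .
\end{equation}
Then no $\theta_i$ is an integer, and the Riemann sphere carries exactly one conformal metric of curvature $1$ with cone angles $2\pi\theta_1,2\pi\theta_2,2\pi\theta_3$ at $0,1,\infty$.

The left side of \eqref{UY} equals
\[
\big(c_2+\cos\pi(\theta_3+\theta_1)\big)\big(c_2+\cos\pi(\theta_3-\theta_1)\big).
\]
For $(\theta_1,\theta_2,\theta_3)=(1/n,\,1+2\gamma,\,\Theta/n)$, condition \eqref{UY} is therefore \eqref{cond}. By uniqueness, the metric is invariant under conjugation. Its pullback by $z\mapsto z^n$ has angle $2\pi$ at $0$, and so is smooth there. Writing the pullback as $\frac12e^U|dz|^2$ gives $U$.
\end{proof}

The next proof uses the holomorphic vector field associated with an eigenfunction of eigenvalue $2$; compare Xu and Zhu \cite{xz}.

\begin{lem}\label{lem:nondeg}
A bounded symmetric solution of $-\Delta\phi=e^U\phi$ in $\R^2$ vanishes identically.
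\end{lem}

\begin{proof}
The function $e^U$ is H\"older continuous. Since $\Theta>1$, so is $|z|^{-4}e^{U(1/z)}$ near $0$. Hence $\phi$ and $U-4\gamma\log|z^n-1|$ are of class $C^2$ on $\R^2$, while $\phi(1/z)$ and $U(1/z)-2(\Theta+1)\log|z|$ are of class $C^2$ near $0$. In particular,
\begin{equation}\label{Uz}
U_z=\frac{2\gamma}{z-\zeta^j}+O(1)\ \mbox{ near }\zeta^j,\qquad U_z=-\frac{\Theta+1}z+O(|z|^{-2})\ \mbox{ at }\infty .
\end{equation}
Put $Q=\phi_{zz}-U_z\phi_z$. Away from the points $\zeta^j$, the equations $4\phi_{z\bar z}=-e^U\phi$ and $4U_{z\bar z}=-e^U$ give $Q_{\bar z}=0$. Moreover, $Q$ has at most simple poles, $Q=O(|z|^{-3})$ at infinity, and $Q(\zeta z)=\zeta^{-2}Q(z)$. Thus $(z^n-1)Q$ is a polynomial of degree at most $n-3$ whose exponents are all congruent to $-2$ modulo $n$. Therefore $Q=0$.

It follows that $V=e^{-U}\phi_{\bar z}$ satisfies $V_{\bar z}=e^{-U}\overline Q=0$. It grows at most like a power at each $\zeta^j$ and at infinity, so it is rational. Also
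\[
\phi=-4e^{-U}(e^UV)_z=-4(V'+U_zV).
\]
Suppose that $V\not\equiv0$, and let $l$ be its order at $\zeta^j$. By \eqref{Uz}, $\phi$ behaves there like a nonzero multiple of $(l+2\gamma)(z-\zeta^j)^{l-1}$. Since $2\gamma\notin\Z$ and $\phi$ is bounded, $l\ge1$. Hence $V$ is a polynomial of degree $d\ge n\ge2$.

At infinity, \eqref{Uz} and the boundedness of $\phi$ now force $d=\Theta+1$. On the other hand, $V(\zeta z)=\zeta V(z)$ gives $d\equiv1\pmod n$. Then $\Theta/n\in\Z$, contrary to Lemma \ref{lem:U}. So $V=0$ and $\phi=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:quant}}\label{sec:quant}

We argue by induction on the mass, in a class of sequences that is stable under rescaling. Let $D_k$ be open discs, $0<\kappa_k\to0$, and $v_k,W_k\in C^1(\overline{D_k})$. Define on $D_k$, and extend by zero,
\[
\mu_k=\kappa_kW_kF(v_k),\qquad\nu_{k,\pm}=\kappa_kW_kf_\pm(v_k),\qquad\nu_k=\nu_{k,+}-\nu_{k,-}.
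\]
We call the sequence \emph{admissible} if, for some constant $C_0$,
\begin{equation}\label{adm}
\begin{gathered}
C_0^{-1}\le W_k\le C_0,\qquad|\nabla W_k|\le C_0,\qquad\int\mu_k\le C_0,\\
v_k=\Gamma*\nu_k+h_k\quad\mbox{with}\quad|\nabla h_k|\le C_0\ \mbox{ in }D_k .
\end{gathered}
\end{equation}
The weight $W_k$ is needed only in Section \ref{sec:mfd}. If $r_k\le1$, the functions $v_k(x_k+r_kz)$ again form an admissible sequence. The constant $C_0$ is unchanged, and $r_k^2\kappa_k$ replaces $\kappa_k$.

Let $\mu$ and $\nu_\pm$ be the weak$^*$ limits of $\mu_k$ and $\nu_{k,\pm}$. By Lemma \ref{lem:F}\,(iv) and $\kappa_k\to0$,
\begin{equation}\label{munu}
\mu=\nu_+/a+\nu_-/b .
\end{equation}
An \emph{atom} is a point $p$ with $\mu(\{p\})>0$ that has a neighborhood contained in $D_k$ for all large $k$. Its charge is $s=(\nu_+(\{p\})-\nu_-(\{p\}))/8\pi$.

We begin with an estimate of Brezis--Merle type \cite{bm}.

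\begin{lem}\label{lem:eps}
There is $C=C(C_0)$ with the following property. If $r\le1$, $B_{4r}(x)\subset D_k$ and $\mu_k(B_{4r}(x))\le1$, then $r|\nabla v_k|+r^2\mu_k\le C$ in $B_r(x)$.
\end{lem}

\begin{proof}
After rescaling, $x=0$ and $r=1$. Write $v_k=w+h$, where
\[
w(x)=\frac1{2\pi}\int_{B_4}\log\frac8{|x-y|}\,\nu_k(y)\,dy .
\]
By \eqref{adm}, $|\nabla h|\le C$ in $B_3$. Since $\int_{B_4}|\nu_k|\le1$, Jensen's inequality gives $\int_{B_4}e^{4|w|}\le C$. With $A=\kappa_kF(h(0))$, Lemma \ref{lem:F}\,(i) yields
\[
C^{-1}Ae^{-|w|}\le\mu_k\le CAe^{|w|}\quad\mbox{in }B_3 .
\]
Integrating the left inequality, we find $A\le C$. The right one then bounds $\mu_k$ in $L^4(B_3)$. Hence $|\nabla v_k|\le C$ and $|\nabla\log\mu_k|\le C$ in $B_2$. Together with $\mu_k(B_2)\le1$, this bounds $\mu_k$ in $B_1$.
\end{proof}

\begin{lem}\label{lem:atom}
An atom $p$ with charge $s$ satisfies $\mu(\{p\})=8\pi s^2$, $\nu_\pm(\{p\})=8\pi M_\pm(s)$ and $s\in J$. In particular, $\mu(\{p\})\ge8\pi$.
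\end{lem}

\begin{proof}
Let $p=0$ and $\psi(x)=x\varphi(x/r)$, where $\varphi\in C_c^\infty(B_2)$ equals $1$ on $B_1$ and $r$ is small. We test the identity $\nabla\mu_k=\nu_k\nabla v_k+\mu_k\nabla\log W_k$ with $\psi$, insert \eqref{adm}, and symmetrize. This gives
\[
\int\mu_k\,{\rm div}\,\psi=\frac1{4\pi}\iint\frac{(\psi(x)-\psi(y))\cdot(x-y)}{|x-y|^2}\,\nu_k(x)\nu_k(y)\,dxdy+O(r).
\]
The kernel is bounded uniformly in $r$ and equals $1$ on $B_r\times B_r$. It is $O(\sqrt r)$ if $x$ or $y$ lies outside $B_{\sqrt r}$. Therefore
\[
2\mu_k(B_r)=\frac1{4\pi}\nu_k(B_r)^2+O\big(\mu_k(B_{\sqrt r}\setminus B_r)+\sqrt r\big).
\]
Letting $k\to\infty$ and then $r\to0$, we obtain $\mu(\{0\})=8\pi s^2$. The other claims follow from \eqref{munu}.
\end{proof}

The next lemma finds the largest scale at which an atom splits, and shows that no mass is lost above that scale.

\begin{lem}\label{lem:neck}
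Let $p$ be an atom with charge $s>0$. There are $x_k\to p$ and $r_k\to0$ such that the limit measures $\tilde\mu,\tilde\nu_\pm$ of the sequence $v_k(x_k+r_kz)$ satisfy $\tilde\nu_\pm(\R^2)=\nu_\pm(\{p\})$, and $\tilde\mu$ is not concentrated at one point.
\end{lem}

\begin{proof}
\Step1 Let $p=0$ and $m=\mu(\{0\})$. Fix $d\in(0,1]$ such that
\[
\overline B_{4d}\subset D_k\ \mbox{ for large }k,\qquad\mu(\overline B_{4d})<m+\tfrac14,\qquad C_0d\le\tfrac12 .
\]
Among the discs in $B_{4d}$ of $\mu_k$-measure at least $m-1/4$, let $B_{r_k}(x_k)$ have the least radius. Then $r_k\to0$. Also $x_k\to0$, because $m-1/4>1/4$. For large $k$,
\begin{equation}\label{small}
\mu_k\big(B_{4d}\setminus B_{r_k}(x_k)\big)\le\tfrac12 .
\end{equation}
Let $2r_k\le r=|x-x_k|\le d$. Lemma \ref{lem:eps}, applied in $B_{r/2}(x)$, gives $r|\nabla v_k(x)|+r^2\mu_k(x)\le C$. Let $\bar v_k(r)$ be the mean of $v_k$ on $\partial B_r(x_k)$, and put $e_k(r)=r^2\kappa_kF(\bar v_k(r))$. By Lemma \ref{lem:F}\,(i),
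\[
r^2\mu_k(x)\le Ce_k(r),\qquad e_k(r)\le C .
\]

\Step2 By the choice of $d$ and \eqref{small}, $\nu_k(B_r(x_k))\ge8\pi s-1$ for $2r_k\le r\le d$ and large $k$. Since $s\ge1/a\ge1$, \eqref{adm} gives
\[
-r\bar v_k'(r)\ge\frac{8\pi s-1}{2\pi}-C_0d\ge\frac3a .
\]
If $\bar v_k(r)\ge0$, Lemma \ref{lem:F}\,(iii) with $a'=5a/6$ yields $e_k(r)\le C(r_k/r)^{1/2}e_k(2r_k)$. If $\bar v_k(r)\le0$, then $\bar v_k(d)\le\bar v_k(r)\le0$, and the same lemma yields $e_k(r)\le C(r/d)^2e_k(d)$. Thus, for $R\ge2$ and $d'\le d$,
\[
\mu_k\big(B_{d'}(x_k)\setminus B_{Rr_k}(x_k)\big)\le C\int_{Rr_k}^{d'}e_k(r)\,\frac{dr}r\le C\big(R^{-1/2}+(d'/d)^2\big).
\]
Letting $k\to\infty$, and then $R\to\infty$ and $d'\to0$, we obtain $\tilde\nu_\pm(\R^2)=\nu_\pm(\{0\})$.

Finally, if $\tilde\mu=m\delta_z$, then $B_{r_k/2}(x_k+r_kz)$ has measure greater than $m-1/4$ for large $k$. This contradicts the minimality of $r_k$.
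\end{proof}

\begin{lem}\label{lem:split}
In Lemma \ref{lem:neck}, let $p_1,\dots,p_j$ be the atoms of the rescaled sequence and $s_1,\dots,s_j$ their charges. Then either {\rm (R$_0$)} holds, or {\rm (R$_+$)} holds and there is $U$ with
\begin{equation}\label{bubble}
-\Delta U=e^U+8\pi a\sum_is_i\delta_{p_i}\ \mbox{ in }\R^2,\qquad aM_+(s)=\frac1{8\pi}\int e^U+\sum_iaM_+(s_i).
\end{equation}
\end{lem}

\begin{proof}
There are finitely many atoms by Lemma \ref{lem:atom}. Put $u_k(z)=v_k(x_k+r_kz)$ and $O=\R^2\setminus\{p_1,\dots,p_j\}$, and fix $z_0\in O$. By Lemma \ref{lem:eps}, $u_k-u_k(z_0)\to w$ locally uniformly in $O$, and the rescaled densities satisfy $\tilde\mu_k(z_0)\to\ell\in[0,\infty)$. By \eqref{adm}, $\nabla u_k$ is bounded in $L^{3/2}_{loc}(\R^2)$. The gradients of the rescaled $h_k$ and $W_k$ are $O(r_k)$. Hence
\[
-\Delta w=\tilde\nu_+-\tilde\nu_-\quad\mbox{in the sense of distributions in }\R^2 .
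\]

If $\ell=0$, then $\tilde\mu(O)=0$ by Lemma \ref{lem:F}\,(i). Lemmas \ref{lem:atom} and \ref{lem:neck} give $j\ge2$, $s=\sum s_i$ and $s^2=\sum s_i^2$. This is (R$_0$).

Let $\ell>0$. Since $r_k^2\kappa_k\to0$, we have $|u_k(z_0)|\to\infty$. Suppose that $u_k(z_0)\to-\infty$. Then $\tilde\mu=\ell e^{-bw}$ in $O$, by Lemma \ref{lem:F}\,(ii). The circular mean of $w$ satisfies $-r\bar w'(r)\to4s>0$ as $r\to\infty$. So $\int e^{-bw}=\infty$ by Jensen's inequality, which is impossible.

Therefore $u_k(z_0)\to+\infty$, and in $O$ we have $\tilde\nu_+=a\ell e^{aw}$ and $\tilde\nu_-=0$. It follows that $M_-(s)=\sum M_-(s_i)$ and that $U=aw+\log(a^2\ell)$ satisfies \eqref{bubble}.

It remains to check the signs. The function $U+4as_i\log|z-p_i|$ is superharmonic near $p_i$, and hence bounded below there. If $s_i>0$, then $as_i\ge1$, so $e^U\ge c|z-p_i|^{-4}$ near $p_i$ with $c>0$. This contradicts $e^U\in L^1$. Thus every $s_i$ is negative, and (R$_+$) holds.
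\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quant}]
Local finiteness was shown in Lemma \ref{lem:Sigma}. We claim that the charge $s$ of every atom of every admissible sequence belongs to $\Sigma$. We use induction on the integer part of $s^2$; there are no atoms with $s^2<1$. By Lemma \ref{lem:split} and symmetry, $s$ is generated by the charges $s_i$ of the atoms of another admissible sequence. By Lemmas \ref{lem:atom} and \ref{lem:Sigma}, $s_i^2\le s^2-1$. So $s_i\in\Sigma$, and therefore $s\in\Sigma$.

Now let $x_0\in\cS$, and let $D$ be a disc centered at $x_0$ with $\overline D\subset\Omega$ and $\overline D\cap\cS=\{x_0\}$. Take $D_k=D$ and $W_k=1$. Then \eqref{adm} holds with
\[
h_k=\int_DH(\cdot,y)\,\kappa_kf(v_k(y))\,dy+\int_{\Omega\setminus D}G(\cdot,y)\,\kappa_kf(v_k(y))\,dy ,
\]
because $\kappa_kf(v_k)$ is bounded in $L^1(\Omega)$ and uniformly bounded near $\partial D$. Hence $s(x_0)\in\Sigma$. By Lemma \ref{lem:F}\,(iv) and \eqref{mr},
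\[
\lambda_k=\kappa_k\int_\Omega F(v_k)\to\sum_{x_0\in\cS}\Big(\frac{m_+(x_0)}a+\frac{m_-(x_0)}b\Big)=8\pi\sum_{x_0\in\cS}s(x_0)^2 .
\]
This proves (i). Under the assumption of (ii), it follows that the solutions are uniformly bounded, and elliptic regularity completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:ring}}\label{sec:ring}

For a general $\cP$ the limits in Lemma \ref{lem:F} come with no rate, so we avoid error estimates for an approximate solution. We take the rescaled densities as unknowns, write the problem as a fixed point equation, and show that this equation converges to one with a nondegenerate solution. The proof has five steps.

\Step1 {\it The unknowns.} Let $Y$ be the Banach space of measurable functions on $\R^2$ with $\|g\|={\rm ess\,sup}\,(1+|z|)^3|g(z)|<\infty$. For $g\in Y$ put
\[
m(g)=\int g,\qquad Ng=\Gamma*g-(\Gamma*g)(0).
\]
Then $Ng\in C^1(\R^2)$, and the usual estimates of the logarithmic potential give
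\begin{equation}\label{pot}
|(\Gamma*g)(0)|+\Big|Ng(z)+\frac{m(g)}{2\pi}\log(1+|z|)\Big|+(1+|z|)|\nabla Ng(z)|\le C\|g\| .
\end{equation}
Let ${\cal X}$ be the space of $\xi=(\rho,\sigma,c,\ell,\tau)\in Y\times Y\times\R^3$ such that $\rho(\bar y)=\rho(y)$ and $\sigma$ is symmetric. We write $q=n\,m(\rho)-m(\sigma)$.

With $U$ as in Lemma \ref{lem:U}, define $\xi_0=(\rho_0,\sigma_0,0,\ell_0,\tau_0)$ by
\[
\rho_0=\frac8{a(1+|y|^2)^2},\qquad\sigma_0=\frac{e^U}b,\qquad\ell_0=\sigma_0(0),\qquad\tau_0=\frac{(a+b)(\Theta+1)}b .
\]
Then $m(\rho_0)=8\pi/a$ and $aN\rho_0=-2\log(1+|y|^2)$. The function $U-4\gamma\log|z^n-1|-bN\sigma_0$ is harmonic with logarithmic growth, so it is constant. Comparing also the growth rates at infinity, we obtain
\begin{equation}\label{base}
\rho_0=\frac8ae^{aN\rho_0},\qquad\sigma_0=\ell_0|z^n-1|^{4\gamma}e^{bN\sigma_0},\qquad q_0=-\frac{4\pi(\Theta+1)}b .
\end{equation}
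In particular, $q_0+\tau_0m(\rho_0)=(1+2\gamma)|q_0|$. We fix a closed ball $\cB\subset{\cal X}$ centered at $\xi_0$ on which
\begin{equation}\label{ball}
\frac{a\,m(\rho)}{2\pi}>\frac{15}4,\qquad-\frac{bq}{2\pi}>4,\qquad q+\tau m(\rho)>|q_0|,\qquad\ell>\frac{\ell_0}2,\qquad\tau>\frac{\tau_0}2 .
\end{equation}
All estimates and limits below are uniform in $\xi\in\cB$ as $\delta\to0$. The parameter $\delta$ will be the radius of the polygon.

Put $\Omega_\delta=\delta^{-1}\Omega$, $\ep=\delta^\tau$ and $r_0=1/(2n)$. The discs $B_{2r_0}(\zeta^j)$ are disjoint and do not contain $0$. Let $\chi\in C_c^\infty(B_{2r_0})$ be radial, with $0\le\chi\le1$ and $\chi=1$ on $B_{r_0}$. Define
\[
\rho^\ep(z)=\sum_{j=1}^n\ep^{-2}\chi(z-\zeta^j)\,\rho\Big(\frac{\zeta^{-j}z-1}\ep\Big).
\]
Let $v=v_{\delta,\xi}$ be the solution of
\[
-\Delta v=\rho^\ep-\sigma\ \mbox{ in }\Omega_\delta,\qquad v=0\ \mbox{ on }\partial\Omega_\delta .
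\]
It is symmetric.

\Step2 {\it Estimates of $v$.} The cutoff changes $m(\rho)$ by $O(\ep)$, and $\ep\log\delta\to0$. So \eqref{pot} gives, on $\overline{\Omega_\delta}$,
\[
\Gamma*(\rho^\ep-\sigma)=\frac{m(\rho)}{2\pi}\sum_j\log\frac1{\ep+|z-\zeta^j|}+\frac{m(\sigma)}{2\pi}\log(1+|z|)+O(1).
\]
On $\partial\Omega_\delta$ this equals $\frac q{2\pi}\log\delta+O(1)$. The harmonic function $v-\Gamma*(\rho^\ep-\sigma)+\frac q{2\pi}\log\delta$ is therefore bounded, and its gradient is $O(\delta)$ on compact sets. We deduce that
\begin{equation}\label{v}
v(z)=\frac{|q|}{2\pi}\log\big(\delta(1+|z|)\big)+\frac{m(\rho)}{2\pi}\sum_j\log\frac{1+|z|}{\ep+|z-\zeta^j|}+O(1)\quad\mbox{in }\Omega_\delta ,
\end{equation}
and that
\begin{align}
v(1+\ep y)-v(1)-N\rho(y)&\to0&&\mbox{in }C^1_{loc}(\R^2),\label{v1}\\
v(z)-v(0)+\frac{m(\rho)}{2\pi}\log|z^n-1|+N\sigma(z)&\to0&&\mbox{in }C_{loc}(\{z^n\ne1\}).\label{v2}
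\end{align}
By \eqref{v} and \eqref{ball},
\begin{equation}\label{heights}
\begin{aligned}
v(0)&=\frac q{2\pi}\log\frac1\delta+O(1)\to-\infty,\\
v(1)&=\frac{q+\tau m(\rho)}{2\pi}\log\frac1\delta+O(1)\to+\infty .
\end{aligned}
\end{equation}
Moreover, there is a constant $t_1>0$ such that $v\le t_1$ outside $\bigcup_jB_{r_0}(\zeta^j)$.

The function $-\Delta_x[v(x/\delta)]$ is bounded in $L^1(\Omega)$, has integral $q+o(1)$, and is $O(\delta|x|^{-3})$ for $|x|\ge2\delta$. Hence
\begin{equation}\label{outer}
v(x/\delta)-qG(x,0)\to0\quad\mbox{in }C^1_{loc}(\overline\Omega\setminus\{0\}).
\end{equation}
Let ${\bf n}$ be the outer normal. For $G=G(\cdot,0)$, the field $(x\cdot\nabla G)\nabla G-\frac12|\nabla G|^2x$ is divergence free away from $0$. This gives $\int_{\partial\Omega}(x\cdot{\bf n})|\nabla G|^2=1/2\pi$, and so
\begin{equation}\label{bdry}
\frac12\int_{\partial\Omega_\delta}(z\cdot{\bf n})|\nabla v|^2-\frac{q^2}{4\pi}\to0 .
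\end{equation}

\Step3 {\it The fixed point map and its limit.} Let $\eta$ be a smooth function with $0\le\eta\le1$, $\eta=0$ on $(-\infty,t_1]$ and $\eta=1$ on $[t_1+1,\infty)$. Put
\[
F_1=\eta F,\qquad F_2=(1-\eta)F,\qquad g_+=F_1',\qquad g_-=-F_2' ,
\]
so that $f=g_+-g_-$. Both $F_1(v)$ and $g_+(v)$ vanish outside $\bigcup_jB_{r_0}(\zeta^j)$. Define
\[
K_+=\frac8{a^2\ep^2F(v(1))},\qquad K_-=\frac\ell{bF(v(0))},
\]
and
\begin{align*}
R_\delta(y)&=\ep^2K_+\,\chi(\ep y)\,g_+(v(1+\ep y)),\\
S_\delta(z)&=K_-\,g_-(v(z))\ \mbox{ in }\Omega_\delta,\qquad S_\delta=0\ \mbox{ elsewhere},\\
P_\delta&=2\int_{\Omega_\delta}\big\{K_+F_1(v)+K_-(F_2(v)-1)\big\}-\frac12\int_{\partial\Omega_\delta}(z\cdot{\bf n})|\nabla v|^2,\\
E_\delta&=\frac{\log(K_+/K_-)}{\log(1/\delta)} .
\end{align*}
Fix $Z(y)=y_1\chi(y)$, and set
\[
\Phi_\delta(\xi)=\big(R_\delta+cZ,\ S_\delta,\ c+\partial_1N\rho(0),\ \ell+P_\delta,\ \tau+E_\delta\big).
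\]
For fixed $\delta$, the map $\xi\mapsto\rho^\ep-\sigma$ is continuous and bounded from $\cB$ to $L^4(\Omega_\delta)$. So $\xi\mapsto v$ is continuous and compact into $C^1(\overline{\Omega_\delta})$. Hence $\Phi_\delta:\cB\to{\cal X}$ is continuous and compact.

We claim that $\Phi_\delta\to\Phi_0$ uniformly on $\cB$, where $\Phi_0$ is defined in the same way from
\begin{gather*}
R_0=\frac8ae^{aN\rho},\qquad S_0=\ell\,|z^n-1|^{bm(\rho)/2\pi}e^{bN\sigma},\\
P_0=\frac{2n}am(R_0)+\frac2bm(S_0)-\frac{q^2}{4\pi},\qquad E_0=2\tau-\frac{a\tau m(\rho)+(a+b)q}{2\pi}.
\end{gather*}
By \eqref{v}, for $|y|\le2r_0/\ep$,
\[
v(1+\ep y)=v(1)-\frac{m(\rho)}{2\pi}\log(1+|y|)+O(1).
\]
The functions $F_1$ and $g_+$ are bounded by $CF$ and vanish for $t\le t_1$. The functions $F_2$ and $g_-$ are bounded by $CF$ and vanish for $t\ge t_1+1$. We apply Lemma \ref{lem:F}\,(i) and (iii), with $a'=14a/15$ and $b'=14b/15$, together with \eqref{ball} and \eqref{v}. For some $\beta>0$ this gives
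\begin{align*}
\ep^2K_+(F_1+|g_+|)(v(1+\ep y))&\le C(1+|y|)^{-7/2}\qquad(|y|\le2r_0/\ep),\\
K_-(F_2+|g_-|)(v(z))&\le C(1+|z|)^{-7/2}\prod_j\min\{1,\ep+|z-\zeta^j|\}^\beta\qquad(z\in\Omega_\delta).
\end{align*}
The limits $R_0$ and $S_0$ obey the same bounds.

By \eqref{v1}--\eqref{heights} and Lemma \ref{lem:F}\,(ii), the functions $R_\delta$ and $a\ep^2K_+F_1(v(1+\ep\,\cdot))$ converge to $R_0$ locally uniformly. Likewise, $S_\delta$ and $bK_-F_2(v)$ converge to $S_0$ locally uniformly away from the points $\zeta^j$. The bounds above control the tails and the neighborhoods of the $\zeta^j$. Thus $R_\delta\to R_0$ and $S_\delta\to S_0$ in $Y$, and the integrals of the terms with $F_1$ and $F_2$ converge.

Again by \eqref{heights} and Lemma \ref{lem:F}\,(ii), we have $E_\delta\to E_0$ and $K_-=\delta^{b|q|/2\pi+o(1)}$. In particular,
\begin{equation}\label{kappa}
\delta^{-2}K_-\to0 ,
\end{equation}
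so $K_-|\Omega_\delta|\to0$. With \eqref{bdry} we conclude that $P_\delta\to P_0$. The claim is proved. It also shows that $\Phi_0$ is compact.

\Step4 {\it The limit problem.} We have $\Phi_0(\xi_0)=\xi_0$. Indeed, the first two components are \eqref{base}, and $\partial_1N\rho_0(0)=0$ because $\rho_0$ is radial. The equation $E_0=0$ is the definition of $\tau_0$. Finally, substituting $m(\sigma_0)=8\pi n/a-q_0$ gives
\[
P_0=\frac{4\pi}{b^2}\big(4n\gamma(1+\gamma)+1-\Theta^2\big)=0 .
\]

By \eqref{pot}, and since $\rho_0,\sigma_0=O(|z|^{-4})$, the map $\Phi_0$ is Fr\'echet differentiable at $\xi_0$. Its derivative is compact, being the derivative of a compact map. We show that a fixed vector $(\dot\rho,\dot\sigma,\dot c,\dot\ell,\dot\tau)$ of this derivative is zero.

First, $\phi=N\dot\rho$ is even in $y_2$ and satisfies
\[
-\Delta\phi=\dot\rho=\frac{8\phi}{(1+|y|^2)^2}+\dot cZ,\qquad\phi(0)=\partial_1\phi(0)=0 .
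\]
The homogeneous equation has the solutions
\[
Z_0=\frac{1-|y|^2}{1+|y|^2},\qquad Z_i=\frac{y_i}{1+|y|^2}\quad(i=1,2).
\]
They span its bounded solutions, which are the first spherical harmonics under stereographic projection. We test with $Z_1$ on large discs and use \eqref{pot}. This gives $\dot c\int ZZ_1=0$, so $\dot c=0$. Testing with $Z_0$ then gives $m(\dot\rho)=0$. By \eqref{pot}, $\phi$ is bounded. Since it vanishes at $0$ together with its gradient, $\phi=0$ and $\dot\rho=0$.

Next, the second component reads $\dot\sigma=\sigma_0\psi$, with $\psi=\dot\ell/\ell_0+bN\dot\sigma$. The fourth reads
\[
0=\Big(\frac2b+\frac{q_0}{2\pi}\Big)m(\dot\sigma)=-\frac{2\Theta}b\,m(\dot\sigma).
\]
So $m(\dot\sigma)=0$, and $\psi$ is a bounded symmetric solution of $-\Delta\psi=e^U\psi$. By Lemma \ref{lem:nondeg}, $\psi=0$. Hence $\dot\sigma=0$ and $\dot\ell=\ell_0\psi(0)=0$. The last component now reduces to $-2\dot\tau=0$.

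It follows that $\xi_0$ is an isolated fixed point of $\Phi_0$, of Leray--Schauder index $\pm1$; see \cite{deimling}. By Step 3 and the stability of the degree on each small ball about $\xi_0$, the maps $\Phi_\delta$ have fixed points $\xi_\delta$ for small $\delta$, with $\xi_\delta\to\xi_0$.

\Step5 {\it Conclusion.} At $\xi_\delta$ we have $E_\delta=0$, that is, $K_+=K_-=:K$. The first two components of the fixed point equation, and the support property of $g_+(v)$, give
\[
-\Delta v=Kf(v)+cZ^\ep\ \mbox{ in }\Omega_\delta,\qquad v=0\ \mbox{ on }\partial\Omega_\delta ,
\]
where $Z^\ep$ is formed from $Z$ as $\rho^\ep$ is from $\rho$. We multiply by $z\cdot\nabla v$ and integrate. Since $F(0)=1$, the Pohozaev identity reads
\[
c\int Z^\ep\,z\cdot\nabla v=P_\delta=0 .
\]
On the other hand, by \eqref{v1} and the rotation invariance of $v$,
\[
\ep\int Z^\ep\,z\cdot\nabla v\to n\int Z\,\partial_1N\rho_0=-\frac{4n}a\int\frac{y_1^2\chi(y)}{1+|y|^2}\,dy\ne0 .
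\]
Therefore $c=0$ for small $\delta$.

Thus $u_\delta(x)=v(x/\delta)$ solves $-\Delta u_\delta=\kappa_\delta f(u_\delta)$ in $\Omega$ and vanishes on $\partial\Omega$. Here $\kappa_\delta=\delta^{-2}K\to0$ by \eqref{kappa}. This is \eqref{neri} with $\lambda_\delta=\kappa_\delta\int_\Omega F(u_\delta)$, which is bounded by Step 3. By \eqref{heights} and \eqref{outer}, $\cS=\{0\}$. The functions $f_\pm-g_\pm$ are bounded on $\R$, so
\[
\kappa_\delta\int_\Omega f_+(u_\delta)\to n\,m(\rho_0)=\frac{8\pi n}a,\qquad\kappa_\delta\int_\Omega f_-(u_\delta)\to m(\sigma_0)=\frac{8\pi n}a-q_0 .
\]
By \eqref{base}, these are the masses \eqref{ringmass}. \hfill\qed

\section{Proof of Theorem \ref{thm:conj}}\label{sec:conj}

\begin{proof}[Proof of {\rm (I)}]
The assumption means that $2a/b$ and $2b/a$ are integers. We claim that the charge $s$ of any atom of an admissible sequence satisfies
\begin{equation}\label{lattice}
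aM_+(s)\in\Z,\qquad bM_-(s)\in\Z .
\end{equation}
We use the induction of Section \ref{sec:quant}, and by symmetry we take $s>0$. Under (R$_0$), both $M_+$ and $M_-$ are additive, and \eqref{lattice} is inherited from the $s_i$.

Under (R$_+$), $M_-$ is additive. If $j=0$, then $s=1/a$ and \eqref{lattice} holds. Otherwise
\[
-2as_i=\frac{2a}b\,bM_-(s_i)-2aM_+(s_i)
\]
is a positive integer for each $i$. So Lemma \ref{lem:integer} applies to \eqref{bubble} and gives $aM_+(s)\in\Z$. This proves \eqref{lattice}.

If $a=b$, then $as=aM_+-bM_-$ is a nonzero integer, which means that $s\in\cT$. If $a=2b$, then $t=as=aM_+-2bM_-$ is a nonzero integer, and $t(t-1)=6bM_-$. Hence $t\equiv0$ or $1\pmod3$, which again means that $s\in\cT$. The case $b=2a$ follows by symmetry.
\end{proof}

\begin{proof}[Proof of {\rm (II)}]
By symmetry we may assume that $0<\gamma<1$ and $\gamma\ne1/2$. The solutions of Theorem \ref{thm:ring} have $s<0$ and $aM_+(s)=n$. The negative elements of $\cT$ are $-i(1/a+1/b)$ with $i\ge1$, and $-i(1/a+1/b)-1/b$ with $i\ge0$. At these points $aM_+$ takes the values $i^2+i(i\mp1)/\gamma$, namely
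\begin{equation}\label{list}
0,\quad1,\quad1+\frac2\gamma,\quad4+\frac2\gamma,\quad4+\frac6\gamma,\quad9+\frac6\gamma,\quad\dots
\end{equation}
From $1$ on, consecutive terms differ by $2i/\gamma$ or $2i+1$ with $i\ge1$, and hence by more than $2$. It suffices to find an integer $n\ge5$ that satisfies \eqref{cond} and does not occur in \eqref{list}.

Put $x_\pm=(\Theta\pm1)/n$. For $x>0$ we have
\[
x<x_+\iff nx^2-2x<4\gamma(1+\gamma),\qquad x>x_-\iff nx^2+2x>4\gamma(1+\gamma),
\]
and equalities correspond as well. For $n\ge5$ this gives $0<x_-<x_+<2$. On $(0,2)$ the function $\cos\pi x-\cos2\pi\gamma$ has exactly two zeros, $2\gamma$ and $2-2\gamma$, and both are simple. So \eqref{cond} holds if one of them lies in $(x_-,x_+)$ and the other lies outside $[x_-,x_+]$. The equivalences above show that $x_-<2\gamma$ and that
\[
2\gamma<x_+\iff n<1+\frac2\gamma,\qquad2-2\gamma<x_+\iff n<n_2,\qquad x_-<2-2\gamma\iff n>n_1 ,
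\]
where
\[
n_2=1+\frac{2\gamma}{(1-\gamma)^2},\qquad n_1=n_2-\frac2{1-\gamma} .
\]

Let $\gamma<1/2$. Then $n_2<5<1+2/\gamma$. So $n=5$ gives $x_-<2\gamma<x_+<2-2\gamma$, and it does not occur in \eqref{list}.

Let $\gamma>1/2$. Then $1+2/\gamma<5<n_2$. Every integer $n\ge5$ in $(n_1,n_2)$ gives $x_-<2-2\gamma<x_+<2\gamma$. If $n_1<5$, we take $n=5$, which lies strictly between $1+2/\gamma$ and $4+2/\gamma$. If $n_1\ge5$, the interval $(n_1,n_2)$ has length greater than $4$ and contains two consecutive integers. At least one of them does not occur in \eqref{list}.

In each case Theorem \ref{thm:ring}, applied on the unit disc, gives the required sequence.
\end{proof}

\section{Problems on manifolds}\label{sec:mfd}

Now let $(\Omega,g)$ be a closed orientable Riemannian surface, and consider
\begin{equation}\label{mfd}
-\Delta_gv=\frac\lambda{\int_\Omega F(v)}\Big(f(v)-\frac1{|\Omega|}\int_\Omega f(v)\Big),\qquad\int_\Omega v=0 .
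\end{equation}
By Proposition 2, Theorem 3 and its proof in \cite[Section 6]{rt}, the conclusions of Theorem A hold for \eqref{mfd}.

\begin{thm}
Theorem \ref{thm:quant} and Theorem \ref{thm:conj}\,{\rm (I)} hold for \eqref{mfd}, with the same sets $\Sigma$, $\Lambda$ and $\cT$.
\end{thm}

\begin{proof}
Let $x_0\in\cS$. Take isothermal coordinates near $x_0$, in which $g=W|dx|^2$, and a coordinate disc $D$ centered at $x_0$ with $\overline D\cap\cS=\{x_0\}$. We have $v_k=\int_\Omega G(\cdot,y)\kappa_kf(v_k(y))\,dV_g(y)$, where $G$ is now the Green function of the surface. In these coordinates $G(x,y)-\Gamma(x-y)$ is smooth. Moreover, $\kappa_kf(v_k)$ is bounded in $L^1(\Omega)$ and uniformly bounded near $\partial D$.

Hence \eqref{adm} holds with $D_k=D$ and $W_k=W$, and $x_0$ is an atom with masses $m_\pm(x_0)$. The statements proved for atoms of admissible sequences in Sections \ref{sec:quant} and \ref{sec:conj} therefore apply. The formula for $\lambda_0$ and the compactness follow as in Section \ref{sec:quant}.
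\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{bm} H. Brezis, F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, Comm. Partial Differential Equations 16 (1991).
\bibitem{deimling} K. Deimling, Nonlinear Functional Analysis, Springer, 1985.
\bibitem{ew} P. Esposito, J. Wei, Non-simple blow-up solutions for the Neumann two-dimensional sinh-Gordon equation, Calc. Var. 34 (2009).
\bibitem{gp} M. Grossi, A. Pistoia, Multiple blow-up phenomena for the sinh-Poisson equation, Arch. Ration. Mech. Anal. 209 (2013).
\bibitem{hwz} Z. Hu, H. Wang, L. Zhang, Degree formulas for singular Toda systems of Keller--Segel type on Riemann surfaces with boundary, arXiv:2612.00743.
\bibitem{jev} A. Jevnikar, Blow-up analysis and existence results in the supercritical case for an asymmetric mean field equation with variable intensities, arXiv:1609.05373.
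\bibitem{jwy} A. Jevnikar, J. Wei, W. Yang, Classification of blow-up limits for the sinh-Gordon equation, Differential Integral Equations 31 (2018).
\bibitem{jy} A. Jevnikar, W. Yang, Analytic aspects of the Tzitz\'eica equation: blow-up analysis and existence results, Calc. Var. 56 (2017); arXiv:1605.01875.
\bibitem{jwyz} J. Jost, G. Wang, D. Ye, C. Zhou, The blow up analysis of solutions of the elliptic sinh-Gordon equation, Calc. Var. 31 (2008).
\bibitem{lwyz} C.-S. Lin, J. Wei, W. Yang, L. Zhang, On rank-2 Toda systems with arbitrary singularities: local mass and new estimates, Anal. PDE 11 (2018).
\bibitem{lwz} C.-S. Lin, J. Wei, L. Zhang, Classification of blowup limits for $SU(3)$ singular Toda systems, Anal. PDE 8 (2015).
\bibitem{neri} C. Neri, Statistical mechanics of the $N$-point vortex system with random intensities on a bounded domain, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 21 (2004).
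\bibitem{os} H. Ohtsuka, T. Suzuki, Mean field equation for the equilibrium turbulence and a related functional inequality, Adv. Differential Equations 11 (2006).
\bibitem{onsager} L. Onsager, Statistical hydrodynamics, Nuovo Cimento Suppl. 6 (1949).
\bibitem{parker} T. H. Parker, Bubble tree convergence for harmonic maps, J. Differential Geom. 44 (1996).
\bibitem{pr} A. Pistoia, T. Ricciardi, Sign-changing tower of bubbles for a sinh-Poisson equation with asymmetric exponents, Discrete Contin. Dyn. Syst. 37 (2017); arXiv:1606.07724.
\bibitem{rt} T. Ricciardi, R. Takahashi, Blowup behavior for a degenerate elliptic sinh-Poisson equation with variable intensities, Calc. Var. 55 (2016); arXiv:1507.01449.
\bibitem{rz} T. Ricciardi, G. Zecca, Minimal blow-up masses and existence of solutions for an asymmetric sinh-Poisson equation, arXiv:1605.05895.
\bibitem{uy} M. Umehara, K. Yamada, Metrics of constant curvature 1 with three conical singularities on the 2-sphere, Illinois J. Math. 44 (2000); arXiv:math/9801137.
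\bibitem{xz} B. Xu, X. Zhu, Spectral properties of reducible conical metrics, arXiv:1909.00546.
\end{thebibliography}

\end{document}
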